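\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{Homology and cohomology intersection forms\\ of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the signature and the Hodge numbers of the twisted cohomology of an arbitrary complex hyperplane arrangement with generic real exponents. The signature is a Hadamard transform of the indicator function of the matroid polytope. The same transform gives the signature of the cohomology intersection form of every matroid, and the signature jumps of Varchenko's form for every oriented matroid. We also prove that the homology intersection form of any Euler integral, with no condition on its coefficients, is determined up to isometry over the field of rational functions by its rank and signatures. For an arrangement, this expresses the form as a difference of diagonal forms whose entries are products of sines.
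\end{abstract}

\section{Introduction}

An Euler integral
\begin{equation}\label{Euler}
\int_\Gamma h_1(x)^{-\gamma_1}\cdots h_k(x)^{-\gamma_k}x^c\,\omega
\end{equation}
pairs a twisted homology class with a twisted cohomology class (\cite{AK}). Both groups carry intersection forms (\cite{KY}, \cite{CM}). For real exponents the homology form is a monodromy invariant hermitian form. Its signature and the Hodge numbers specify the target of the period map, as in the ball quotients of Deligne and Mostow \cite{DM}.

Goto and Matsubara-Heo \cite{GM} computed this form when the Laurent polynomials $h_l$ have generic coefficients, so that (\ref{Euler}) solves a GKZ system. A regular triangulation diagonalizes the form, and the entries are products of sines. This proved a conjecture of Beukers and Verschoor on the signature.

Many classical integrals have special coefficients. This is so for integrals of Selberg type and, more generally, for Aomoto--Gelfand integrals of arrangements that are not in general position. Such an arrangement may have no deformations, and then no degeneration is available to diagonalize the form. For real arrangements one knows the intersection numbers of chambers (\cite{KY}) and related determinant formulas (\cite{Var}, \cite{SV}). These extend to matroids and oriented matroids (\cite{BV}, \cite{HW}, \cite{Lam}). Varchenko's matrix, however, usually has no diagonal form over the polynomial ring (\cite{GZ}). The Hodge structure in dimension one is described in \cite{DM} and \cite{HY}. In higher dimension, Riemann--Roch on a wonderful model shows that the Hodge numbers are combinatorially determined. Budur and Saito \cite{BS} used this method for the spectrum.

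We show that the matroid polytope takes the place of the triangulation. A trivalent tree whose leaves are the hyperplanes cuts the torus of exponents into cells, according to the values of functions $\kappa_v\in\{0,1\}$ attached to its inner vertices. Consider the rule
\begin{equation}\label{rule}
\HH_y:\ \big(\text{indicator function of the cell }\kappa=\varepsilon\big)\longmapsto y^{\sum_v\varepsilon_v\kappa_v}.
\end{equation}
For a single tree and $y=-1$ this is the Hadamard transform. The cells of different trees satisfy many linear relations, and we prove that (\ref{rule}) respects all of them. The indicator function $\one_M$ of a matroid polytope is a signed sum of cells, so that $\HH_y\one_M$ is defined.

\begin{thm}\label{thm:Intro}
Let $M$ be the matroid of an essential arrangement of at least two hyperplanes in $\mathbb{P}^n(\C)$. For all generic real exponents $a$, the Hodge numbers and the signature of the invariant hermitian form are given by
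\[
\sum_p h^{p,n-p}(a)\,y^p=(\HH_y\one_M)(a),\qquad \sigma(a)=(\HH_{-1}\one_M)(a).
\]
Every expression of $\one_M$ as a signed sum of cells gives an expression of the homology intersection form, over the field of rational functions, as a signed sum of rank one forms that are products of sines.
\end{thm}

The terms are defined in \S2, and Corollary \ref{cor:closed} is a closed formula in terms of flats and integer parts. The function $\HH_{-1}\one_M$ also computes signatures for non-realizable matroids, where Hodge theory of varieties does not apply (Theorem \ref{thm:main}). The last assertion rests on Theorem \ref{thm:isometry}, which holds for every integral (\ref{Euler}). There are two things we do not obtain: a closed formula for the signature when the $h_l$ are non-linear and special, and explicit cycles realizing the isometry.

Some of the tools are borrowed. Following a signature across walls is the method of Jantzen and Vogan \cite{Vog}. The cells of a caterpillar tree come from Stanley's dissection of the cube \cite{St}. Expanding a matroid polytope over chains of subsets is an idea of Derksen and Fink \cite{DF}, and Fink, Shaw and Speyer \cite{FSS} combined such expansions with lattice paths to compute another invariant. Additivity under matroid subdivisions is known for tautological classes in general (\cite{BEST}).

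In \S2.1 and \S2.2 we define the forms. The main results are stated in \S2.3 and their first consequences in \S2.4. General Euler integrals are treated in \S2.5. The wall crossing arguments, which prove Theorems \ref{thm:action} and \ref{thm:main}, occupy \S3.

\medskip
\noindent\underline{\bf Notation}\ $E$ is a set of $m$ elements, $S^c=E\setminus S$, and $a(S)=\sum_{e\in S}a_e$. We write $\{t\}$ for the fractional part and $\ii=\sqrt{-1}$. The signature $\sig$ is the number of positive squares minus the number of negative squares. For a matroid $M$ on $E$, we denote restriction, contraction and deletion by $M|S$, $M/S$ and $M\backslash e$, and Crapo's invariant by $\beta(M)$. We put $X_E=\{a\in\R^E\mid a(E)\in\Z\}$. A point $a\in X_E$ is \emph{generic} if $a(S)\notin\Z$ whenever $\emptyset\ne S\subsetneq E$.

\section{The Hadamard transform of a matroid polytope}

\subsection{Euler integrals of hyperplane arrangements}\label{sec:arr}

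Let $L\subset\C^E$ be a linear subspace of dimension $r=n+1$ on which no coordinate $\ell_e$ vanishes identically. Let $M$ be its matroid and $U=U_M\subset\mathbb{P}(L)$ the complement of the hyperplanes $\ell_e=0$. We allow these hyperplanes to repeat. For $a\in\R^E$ with $a(E)=0$, put
\[
\Phi=\prod_e\ell_e^{-a_e},\qquad \nabla=d+d\log\Phi\wedge .
\]
Up to isomorphism everything below depends only on $a$ modulo $\Z^E$, so it is defined for all $a\in X_E$.

Let $W=W_M$ be the maximal wonderful model (\cite{DP}). Its boundary $D$ is a simple normal crossing divisor with one component $D_F$ for each flat $F\neq\emptyset,E$. We have $D_F\simeq W_{M|F}\times W_{M/F}$, compatibly with the boundaries. The residue of $\nabla$ along $D_F$ is $-a(F)$, and $\sum a(F)D_F$ is numerically trivial. Hence the canonical extension and its numerical class are
\begin{equation}\label{La}
\mathcal{L}_a=\mathcal{O}_W\Big(\sum_F\lfloor -a(F)\rfloor D_F\Big)\equiv-\sum_F\{-a(F)\}D_F .
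\end{equation}
For rational $a$, the group $H^*(U,\nabla)$ is an eigenspace in the cohomology of a finite abelian cover of $U$, and (\cite{EV})
\begin{equation}\label{GrF}
\mathrm{Gr}_F^pH^{p+q}(U,\nabla)=H^q(W,\Omega^p_W(\log D)\otimes\mathcal{L}_a).
\end{equation}
We write $h^{p,q}(a)$ for the dimension of the right-hand side, for any real $a$.

Let $a$ be generic. The local monodromy around each $D_F$ is non-trivial, so $H_c^*(U,\nabla)\simeq H^*(U,\nabla)$. This is the regularization condition of \cite{GM}. Since $U$ is affine, only $H^n$ can be non-zero. The numbers $h^{p,q}$ and the signature of the intersection form are locally constant in $a$, so we may compute them for rational $a$. We obtain
\begin{equation}\label{HM}
H_M(a;y):=\sum_p h^{p,n-p}(a)y^p=\sum_p(-1)^{n-p}\chi\big(W,\Omega_W^p(\log D)\otimes\mathcal{L}_a\big)\,y^p .
\end{equation}
The group $H^n_c$ injects into the cohomology of an equivariant smooth projective compactification of the cover, and its image is primitive because $H_c^{n+2}=0$. By the Hodge--Riemann relations, the homology intersection form, multiplied by a fourth root of unity depending only on $n$, is hermitian of signature
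\begin{equation}\label{sigma}
\sigma(a)=H_M(a;-1).
\end{equation}
We always use this normalization.

\subsection{Forms attached to matroids and oriented matroids}

Let $M$ be any loopless matroid of rank $r=n+1$. Let $A(M)$ be the degree $r$ part of its real Orlik--Solomon algebra. It is spanned by the products $\omega_B=\omega_{b_1}\wedge\cdots\wedge\omega_{b_r}$ over the bases $B$. A complete flag $\mathbf{F}=(F_1\subset\cdots\subset F_r=E)$ of flats defines a functional $\mathrm{res}_{\mathbf F}$ on $A(M)$. It takes the value $1$ on $\omega_B$ if $b_1,\dots,b_i$ span $F_i$ for all $i$, and the value $0$ if no reordering of $B$ has this property. For generic $a$ with $a(E)=0$, set
\begin{equation}
I_a(\omega,\omega')=\sum_{\mathbf F}\frac{\mathrm{res}_{\mathbf F}(\omega)\,\mathrm{res}_{\mathbf F}(\omega')}{a(F_1)\cdots a(F_{n})}.
\end{equation}
For an arrangement, $A(M)$ is identified with the real span of the logarithmic $n$-forms on $U$, and $\pm(2\pi\ii)^nI_a$ is the cohomology intersection form (\cite{Mat}, \cite{Lam}).

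Suppose now that $M$ is oriented. On the real vector space with the topes $T\in\{\pm1\}^E$ as a basis, consider for $a\in\R^E$ the complex valued symmetric form
\[
K_a(T,T')=\exp\Big(\frac{\pi\ii}{2}\sum_ea_eT_eT'_e\Big).
\]
It is a scalar multiple of Varchenko's form with weights $e^{-\pi\ii a_e}$. Write $t(N)$ for the number of topes of $N$, with $t=1$ for the empty matroid. The determinant formula of \cite{Var} and \cite{HW} states that, up to a nowhere vanishing factor,
\begin{equation}\label{det}
\det K_a=\prod_{F\ne\emptyset\ \text{flat}}\big(\sin\pi a(F)\big)^{\beta(M|F)\,t(M/F)}.
\end{equation}
The even and odd subspaces for $T\mapsto -T$ are orthogonal. The form is real on the first and purely imaginary on the second. We put
\begin{equation}\label{tau}
\tau_M(a)=\sig(K_a|_{\rm even})+\ii\,\sig(-\ii K_a|_{\rm odd})\in\Z[\ii].
\end{equation}

\subsection{Main results}

Let $m\ge2$, and take a tree whose leaves are the elements of $E$ and whose inner vertices are trivalent. There are $m-2$ inner vertices. Each of them, $v$, splits $E$ into three parts $S_1,S_2,S_3$. For generic $a\in X_E$ we set
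\[
\kappa_v(a)=\{a(S_1)\}+\{a(S_2)\}+\{a(S_3)\}-1\in\{0,1\}.
\]
Fix a commutative ring $R$. A \emph{tree function} is a product $\prod_vf_v(\kappa_v)$, where each $f_v$ is a function $\{0,1\}\to R$, viewed as a column vector. For $m=2$ the product is empty and equals $1$. A \emph{cell} is a set $\{a\mid \kappa_v(a)=\varepsilon_v\text{ for all }v\}$. Let $\V_E$ be the $R$-module of functions on the generic points of $X_E$ spanned by the tree functions of all trees.

\begin{thm}\label{thm:action}
For every $2\times2$ matrix $g$ over $R$ there is a unique endomorphism of $\V_E$, also denoted by $g$, that sends each tree function $\prod_vf_v(\kappa_v)$ to $\prod_v(gf_v)(\kappa_v)$.
\end{thm}

We write $\HH_y$ for the operator given by $\left(\begin{smallmatrix}1&1\\1&y\end{smallmatrix}\right)$. This is the rule (\ref{rule}).

For a matroid $M$ on $E$, let $P(M)\subset[0,1]^E$ be the convex hull of the indicator vectors of its bases. We put $\one_M(a)=1$ if $(\{a_e\})_e\in P(M)$ and $\one_M(a)=0$ otherwise. If $M$ is disconnected, $\one_M$ vanishes at all generic points.

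\begin{lem}\label{lem:chain}
Let $M$ be loopless of rank $r$, let $a$ be generic, and put $x=(\{a_e\})_e$. Then
\begin{equation}\label{chain}
\one_M(a)=\sum_{k\geq0}\ \sum_{\emptyset\subsetneq F_1\subsetneq\cdots\subsetneq F_k\subsetneq E}(-1)^k\ \one\big[x(E)=r,\ \ x(F_i)>\rk F_i\ \ (1\le i\le k)\big],
\end{equation}
where the $F_i$ are flats. Each bracket defines a union of cells of one tree. In particular $\one_M\in\V_E$.
\end{lem}

\begin{proof}
We may assume $x(E)=r$. Put $f(F)=x(F)-\rk F$, and let $\mathcal{P}$ be the poset of flats with $f>0$. It contains neither $\emptyset$ nor $E$, and it is empty exactly when $x\in P(M)$. In that case the sum is $1$. Otherwise let $G$ maximize $f$. For $F\in\mathcal{P}$, submodularity of the rank gives
\[
f(F\vee G)\ge f(F)+f(G)-f(F\cap G)\ge f(F)>0 .
\]
The relations $F\le F\vee G\ge G$ show that $\mathcal{P}$ is contractible, so the sum is $0$.

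Given a chain, number $E$ as $1,\dots,m$ so that each $F_i$ is an initial segment. Take the caterpillar tree, whose vertex $j\in\{2,\dots,m-1\}$ splits $E$ into $\{1,\dots,j-1\}$, $\{j\}$ and the rest. Then
\[
\kappa_j=\lfloor x_1+\cdots+x_j\rfloor-\lfloor x_1+\cdots+x_{j-1}\rfloor .
\]
The bracket therefore says that $\sum_j\kappa_j=r-1$ and $\sum_{j\le|F_i|}\kappa_j\ge\rk F_i$ for all $i$.
\end{proof}

The following theorem is proved in \S3, together with Theorem \ref{thm:action}.

\begin{thm}\label{thm:main}
Let $M$ be a loopless matroid of rank $r$ on $m\ge2$ elements, and let $a\in X_E$ be generic.
\begin{enumerate}
\item[(1)] For every complex realization of $M$, we have $H_M(a;y)=(\HH_y\one_M)(a)$ and $\sigma(a)=(\HH_{-1}\one_M)(a)$.
\item[(2)] If $\sum_e|a_e|<1$, then $\sig I_a=(\HH_{-1}\one_M)(a)$.
\item[(3)] Let $M$ be oriented. When $a(E)$ increases through an integer at the point $a$, the value of $\tau_M$ changes by $2\,\ii^{\,a(E)+r}(\HH_{-1}\one_M)(a)$.
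\end{enumerate}
\end{thm}

Since $I_a$ is homogeneous in $a$, part (2) determines its signature for all real exponents off its poles and the other walls $a(S)=0$.

For $\emptyset\neq F\subset E$, put
\[
c(F)=\Big\lceil\sum_{e\in F}\{a_e\}\Big\rceil-1,\qquad \bar c(F)=\Big\lceil\sum_{e\in F}\{-a_e\}\Big\rceil-1,\qquad G_F(t)=(1+yt)^{c(F)}(1+t)^{\bar c(F)},
\]
and put $G_\emptyset=1$. The symbol $[t^d]$ extracts the coefficient of $t^d$.

\begin{cor}\label{cor:closed}
For a loopless matroid of rank $n+1$,
\begin{equation}\label{closed}
(\HH_y\one_M)(a)=\sum_{\emptyset=F_0\subsetneq\cdots\subsetneq F_{k+1}=E}(-1)^k\sum_{\substack{0=d_0\le\cdots\le d_{k+1}=n\\ d_i\ge\rk F_i\ (1\le i\le k)}}\ \prod_{i=0}^{k}\,[t^{d_{i+1}-d_i}]\,\frac{G_{F_{i+1}}(t)}{G_{F_i}(t)},
\end{equation}
where the first sum runs over all chains of flats. For a complex arrangement, the coefficient of $y^p$ is $h^{p,n-p}(a)$, and the value at $y=-1$ is the signature.
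\end{cor}

\begin{proof}
Apply (\ref{rule}) to the cells in the proof of Lemma \ref{lem:chain}. Among the inner vertices $j\le|F_i|$, exactly $c(F_i)$ have $\kappa_j(a)=1$ and $\bar c(F_i)$ have $\kappa_j(a)=0$. Thus $G_{F_i}=\prod_{j\le |F_i|}(1+y^{\kappa_j}t)$. Now group the cells according to $d_i=\sum_{j\le|F_i|}\varepsilon_j$.
\end{proof}

\begin{exa}\label{exa:lines}
For a simple matroid of rank $3$, formula (\ref{closed}) becomes
\[
\HH_y\one_M=[t^2]\Big(G_E-\sum_{\rk F=2}G_F\Big).
\]
For six lines in general position and $a$ near $(\frac12,\dots,\frac12)$ it gives $1+4y+y^2$. Up to the overall sign, this is the signature $(4,2)$ of $E(3,6)$ found in \cite{GM}.

Next take seven elements, with $a_e=5/7$ for all $e$. Then $G_E=(1+yt)^4(1+t)$, and $G_F=(1+yt)^2$ for a flat with three elements. The non-Fano arrangement has six such flats, which gives $4y$: its form is definite of rank $4$. The Fano matroid has seven, which gives $4y-y^2$.
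\end{exa}

\subsection{Some consequences of Theorem \ref{thm:main}}

The operators of Theorem \ref{thm:action} compose as the matrices do. In particular $\HH_{-1}^2=2^{m-2}$, and we obtain an inversion formula.

\begin{cor}
For a complex arrangement,
\[
\one_M=2^{2-m}\,\HH_{-1}\sigma,\qquad H_M=2^{2-m}\,\HH_y\HH_{-1}\sigma .
\]
Thus the signature function, which is defined topologically, determines the Hodge numbers by a universal linear formula. It also determines $M$ when $M$ is connected.
\end{cor}

\begin{cor}\label{cor:obs}
If $M$ is realizable over $\C$, all values of $\HH_y\one_M$ have non-negative coefficients. If $M$ is orientable, then $|\HH_{-1}\one_M|\le\beta(M)$.
\end{cor}

\begin{proof}
The first claim follows from (1). Half the jump in (3) has absolute value at most the nullity of $K_a$. This nullity is at most $\beta(M)$ by (\ref{det}).
\end{proof}

\begin{rem}
The Fano matroid has $\beta=3$, and Example \ref{exa:lines} gives $\HH_{-1}\one_M=-5$ at one point. It therefore violates both conditions. In particular, $\HH_{-1}\one_M$ cannot be written as a sum of $\beta(M)$ signs for all matroids. Some cancellation in (\ref{closed}) is unavoidable.
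\end{rem}

\subsection{The isometry class for an arbitrary Euler integral}

Let $U$ be any smooth closed subvariety of $(\C^*)^d$ of pure dimension $n$. This covers (\ref{Euler}) with arbitrary coefficients, through the embedding $x\mapsto(x,h_1,\dots,h_k)$. Give $\K=\C(q_1,\dots,q_d)$ the antilinear involution $q_j\mapsto q_j^{-1}$. The local system with monodromy $q_j$ around the $j$-th coordinate yields a hermitian intersection form $h_U$ on $H_n(U;\K)$, normalized by the root of unity of \S\ref{sec:arr}.

We call a hermitian form over $\K$ \emph{toric} if it comes from a unimodular form on a projective module over a ring obtained from $\C[q^{\pm1}]$ by inverting finitely many binomials $q^v-c$, with $v\ne0$ and $|c|=1$. A toric form has a signature at almost every point of $(S^1)^d$.

\begin{thm}\label{thm:isometry}
The form $h_U$ is toric, and its signatures are those of the intersection forms of the corresponding unitary local systems. Two toric forms with the same rank and the same signature almost everywhere are isometric over $\K$.
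\end{thm}

\begin{proof}
Choose a simple normal crossing compactification of $U$. As $U$ is closed in the torus, the coordinates have a non-zero vector $v_j\in\Z^d$ of orders along each boundary divisor. Let $\Lambda$ be obtained from $\C[q^{\pm1}]$ by inverting all $q^{v_j}-1$. With coefficients in $\Lambda$ the cohomology of punctured neighborhoods of boundary points vanishes, so homology and locally finite homology agree. Since $U$ is affine, its chain complex is equivalent to a finite free complex in degrees $\le n$. By Poincar\'e duality it is also equivalent to one in degrees $\ge n$. Hence $H_n(U;\Lambda)$ is projective, its intersection form is unimodular, and both commute with specialization. This proves the first assertion.

The fixed field $\K_0\subset\K$ is the function field of the real algebraic torus $\mathsf{T}$ with $\mathsf{T}(\R)=(S^1)^d$. By Jacobson's theorem (\cite[Chapter 10, \S1]{Sch}), a hermitian form over $\K$ is determined by its real part. This is a quadratic form over $\K_0$ divisible by $\langle1,1\rangle$. By Witt cancellation, it suffices to prove the following claim about the Witt ring.

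\smallskip
\emph{Let $\xi\in\langle1,1\rangle \mathrm{W}(\K_0)$. Suppose that its second residue vanishes along every prime divisor of $\mathsf{T}$ other than finitely many translates of subtori by real points, and that its signature vanishes almost everywhere. Then $\xi=0$.}
\smallskip

We use induction on $d$, the case $d=0$ being clear. Let $Z$ be one of the exceptional divisors. Write it as $q^v=c$ with $v$ primitive, and take the uniformizer $\tan(\theta/2)$, where $e^{\ii\theta}=q^v/c$. The residue $\partial_Z\xi$ is divisible by $\langle1,1\rangle$. The signatures of $\xi$ on the two sides of $Z$ differ by $2\sig\partial_Z\xi$, so $\partial_Z\xi$ has signature zero almost everywhere. At each point of codimension two, the iterated residues of $\xi$ add up to zero, because the Gersten--Witt sequence is a complex (\cite{BW}). Hence $\partial_Z\xi$ has residues only along the intersections of $Z$ with the other exceptional divisors. These are again unions of translated subtori, and induction gives $\partial_Z\xi=0$.

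Thus $\xi$ has no residues on $\mathsf{T}$. Write $\K_0=\K_0'(u)$, where $q_d=(1+\ii u)/(1-\ii u)$ and $\K_0'$ corresponds to the first $d-1$ coordinates. The closed points of the $u$-line over $\K_0'$ are divisors of $\mathsf{T}$, except for $u^2+1=0$. The residue vanishes there too, since $\langle1,1\rangle$ is hyperbolic over the residue field. By Milnor's theorem \cite[Theorem 5.3]{Mil}, a class with no residues on the affine line comes from a class $\xi'\in\mathrm{W}(\K_0')$. Taking the first residue at $u=0$ shows that $\xi'$ is divisible by $\langle1,1\rangle$. It has no residues, since a purely transcendental extension is injective on Witt rings, and its signature vanishes. By induction $\xi'=0$.
\end{proof}

We return to an arrangement, with $q_e=e^{-2\pi\ii a_e}$ and $\prod_e q_e=1$. To an inner vertex $v$ of a tree we attach the real Laurent polynomial
\[
s_v=\sin\pi a(S_1)\,\sin\pi a(S_2)\,\sin\pi a(S_1\cup S_2).
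\]
It is a constant times a monomial times three binomials, and its sign is $(-1)^{\kappa_v}$. For a cell $C=\{\kappa=\varepsilon\}$ of the tree, put $s_C=\prod_{\varepsilon_v=1}s_v$.

\begin{cor}\label{cor:iso}
If $\one_M=\sum_i\one_{C_i}-\sum_j\one_{C'_j}$ for cells $C_i$ and $C_j'$, then there is an isometry over $\K$
\[
h_U\oplus\bigoplus_j\langle s_{C'_j}\rangle\ \simeq\ \bigoplus_i\langle s_{C_i}\rangle .
\]
In particular, the isometry class of $h_U$ depends only on the matroid.
\end{cor}

\begin{proof}
Both sides are toric. Theorem \ref{thm:main} (1) with $y=1$ and $y=-1$ shows that their ranks and signatures agree. Lemma \ref{lem:chain} provides an expression of the required kind for every $M$.
\end{proof}

When $P(M)$ can be subdivided into cells, no $C'_j$ is needed and $h_U$ itself is diagonal with products of sines as entries, as in \cite{GM}. Theorem \ref{thm:Intro} is the combination of Theorem \ref{thm:main} (1) and Corollary \ref{cor:iso}.

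\section{Wall crossing}

\subsection{Preparation}\label{sec:prep}

Let $\varphi$ be a locally constant function on the generic points of $X_E$, and let $\emptyset\ne S\subsetneq E$. We consider points of $X_E$ at which $S$ and $S^c$ are the only proper non-empty subsets with integral sum. They are dense in the wall $X_S\times X_{S^c}$, and all identities on a wall are meant at such points. The \emph{jump} $J_S\varphi$ is the change of $\varphi$ when $a(S)$ increases through an integer. Clearly $J_{S^c}=-J_S$. We write $\rho_e^0\varphi$ and $\rho_e^1\varphi$ for the limits as $a_e$ tends to $0$ from above and from below, that is, as $\{a_e\}$ tends to $0$ and to $1$.

\begin{proof}[Proof of Theorem \ref{thm:action}]
We use induction on $m$. For $m=2$ the operator is the identity. Let $m\ge3$, and let $f=\prod f_v(\kappa_v)$ be a tree function.

Let $w$ be the vertex next to a leaf $e$. In the limit $\rho^j_e$ we have $\kappa_w=j$. The other $\kappa_v$ become those of the tree on $E\setminus\{e\}$ obtained by removing $e$ and suppressing $w$. Thus
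\begin{equation}\label{leaf}
\rho_e^jf=f_w(j)\prod_{v\ne w}f_v(\kappa_v).
\end{equation}

Next let $2\le|S|\le m-2$. If no edge of the tree separates $S$ from $S^c$, then $J_Sf=0$. Otherwise let $w$ and $w'$ be the ends of that edge, with $w$ on the side of $S$. As $a(S)$ increases through an integer, $\kappa_w$ changes from $0$ to $1$ and $\kappa_{w'}$ from $1$ to $0$. Removing the edge and suppressing $w,w'$ leaves a tree on $S$ and a tree on $S^c$. The remaining factors of $f$ form tree functions $f'$ and $f''$ for these trees, and
\begin{equation}\label{inner}
J_Sf=\big(f_w(1)f_{w'}(0)-f_w(0)f_{w'}(1)\big)\,f'f''.
\end{equation}
The coefficient is a determinant. Replacing every $f_v$ by $gf_v$ in (\ref{leaf}) and (\ref{inner}), we find
\begin{equation}\label{equiv}
\rho^j_e(gf)=\sum_{l=0}^1g_{jl}\;g(\rho_e^lf),\qquad J_S(gf)=\det(g)\,(g\otimes g)(J_Sf).
\end{equation}
The operators on the right are well defined by induction.

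Suppose that a linear combination of tree functions vanishes, and let $\psi$ be the same combination of their transforms. The function $\psi$ is $\Z^E$-periodic. By (\ref{equiv}) it has no jumps inside any of the open hypersimplices $\{a\in(0,1)^E\mid a(E)=k\}$, and its limits on their facets are zero. Hence $\psi=0$.
\end{proof}

\subsection{A characterization of the transform}

In the next proposition the matroids may carry a realization or an orientation, which is inherited by their minors.

\begin{prop}\label{prop:char}
Let $y\in R$. Suppose that each matroid $M$ in a minor closed class is given a locally constant $R$-valued function $\varphi_M$ on the generic points of $X_E$, with the following properties.
\begin{enumerate}
\item[(a)] $\varphi_M=0$ if $M$ is disconnected or a single loop, and $\varphi_M=1$ if $M$ is a single coloop.
\item[(b)] If $M$ is connected and $\emptyset\ne S\subsetneq E$, then
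$J_S\varphi_M=(1-y)\big(\varphi_{M|S}\,\varphi_{M/S}-\varphi_{M/S^c}\,\varphi_{M|S^c}\big)$.
\item[(c)] If $M$ is connected and $m\ge2$, then $\rho_e^0\varphi_M=\varphi_{M\backslash e}+\varphi_{M/e}$.
\end{enumerate}
Then $\varphi_M=\HH_y\one_M$ whenever $m\ge2$. The same holds if all functions are given only on the subsets $\sum|a_e|<1$.
\end{prop}

\begin{proof}
The three properties determine $\varphi_M$ by induction on $m$. Indeed, the difference of two solutions has no jumps by (b), so it is constant on each hyperplane $a(E)=k$, and the constant is zero by (c). The sets $\sum|a_e|<1$ are convex and stable under restriction, so this argument applies to them as well.

It remains to check the properties for $\psi_M=\HH_y\one_M$, extended by (a) to $m=1$. Property (a) is clear. If $m=2$ and $M$ is connected, then $\psi_M=1$, and (b) and (c) are immediate.

Let $M$ be connected with $m\ge3$. The polytope $P(M)$ has dimension $m-1$ and is cut out by $x(E)=r$ and the inequalities $x(S)\le\rk S$. Its face $x(S)=\rk S$ is $P(M|S)\times P(M/S)$. Therefore
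\[
\rho_e^0\one_M=\one_{M\backslash e},\qquad\rho_e^1\one_M=\one_{M/e},\qquad
J_S\one_M=-\one_{M|S}\one_{M/S}+\one_{M/S^c}\one_{M|S^c}
\]
for $2\le|S|\le m-2$. The matrix of $\HH_y$ has determinant $y-1$, so (\ref{equiv}) gives (b) for these $S$. It also gives
\[
\rho^0_e\psi_M=\psi_{M\backslash e}+\psi_{M/e},\qquad\rho^1_e\psi_M=\psi_{M\backslash e}+y\,\psi_{M/e}.
\]
The first identity is (c). The difference of the two is (b) for $S=\{e\}$, because $M|S$ is then a coloop and $M/S^c$ is a loop. The case $|S|=m-1$ follows from $J_{S^c}=-J_S$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main} (1)}

We apply Proposition \ref{prop:char} over $R=\Z[y]$ to $\varphi_M=H_M$, putting $H_M=0$ when $M$ has a loop. If $M$ is loopless and disconnected, then $U_M$ has a factor $\C^*$. Its Euler characteristic is zero, so all $h^{p,n-p}$ vanish. This gives (a).

Let $a$ be a point of the wall of $S$. Put $D_S=0$ if $S$ is not a flat. By (\ref{La}), the canonical extension is $\mathcal{L}_a(-D_{S^c})$ before the crossing and $\mathcal{L}_a(-D_S)$ after it. By (\ref{HM}),
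\[
J_SH_M=\Delta_{S^c}-\Delta_S,\qquad \Delta_S:=\sum_p(-1)^{n-p}\chi\big(D_S,\Omega^p_W(\log D)\otimes\mathcal{L}_a|_{D_S}\big)y^p .
\]
If $S$ is a flat, we have the residue sequence
\[
0\to\Omega^p_{D_S}(\log)\to\Omega^p_W(\log D)|_{D_S}\to\Omega^{p-1}_{D_S}(\log)\to0 .
\]
Since $a(S)\in\Z$, the divisor $D_S$ has coefficient zero in the numerical class (\ref{La}). Hence $\mathcal{L}_a|_{D_S}$ is numerically equivalent to the exterior product of the canonical extensions on $W_{M|S}$ and $W_{M/S}$. Riemann--Roch and the K\"unneth formula give
\[
\Delta_S=(y-1)H_{M|S}H_{M/S}.
\]
If $S$ is not a flat, then $M/S$ has a loop and both sides are zero. This proves (b).

For (c), let $M$ be connected with $m\ge2$, and take a rational point $a$ of the wall $a_e=0$. The set $E\setminus\{e\}$ is not a flat, so $\mathcal{L}_a$ is also the canonical extension on the side $a_e<0$. If $e$ has no parallel element, then $U_M=U_{M\backslash e}\setminus U_{M/e}$. The remaining exponents are generic, so the Gysin sequence reduces to
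\[
0\to H^n(U_{M\backslash e},\nabla)\to H^n(U_M,\nabla)\to H^{n-1}(U_{M/e},\nabla)(-1)\to0,
\]
and $U_M$ has no other twisted cohomology. The sequence is strict for the Hodge filtration. By (\ref{GrF}),
\[
\r_{\!}\rho^1_eH_M=H_{M\backslash e}+yH_{M/e}.
\]
If $e$ has a parallel element, the same identity holds because $U_M=U_{M\backslash e}$ and $H_{M/e}=0$. Adding the jump $(1-y)H_{M/e}$ from (b) gives (c). Thus $H_M=\HH_y\one_M$, and the formula for $\sigma$ follows from (\ref{sigma}). \qed

\subsection{Three walls}

For the other two parts we let $a$ vary in all of $\R^E$. There is now one family of walls $a(S)\in\Z$ for each non-empty $S\subset E$, including $S=E$. We keep the notation $J_S$ for the jump at a point lying on only one wall.

\begin{lem}\label{lem:three}
Suppose that functions $\tau_M$ are locally constant off the walls and satisfy
\begin{equation}\label{factor}
J_S\tau_M=2\,s_{M|S}\,\tau_{M/S}\qquad(\emptyset\ne S\subsetneq E),\qquad\text{where }\ s_M:=\tfrac12J_E\tau_M .
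\end{equation}
Then, on $X_E$,
\[
J_Ss_M=2\big(s_{M|S}\,s_{M/S}-s_{M/S^c}\,s_{M|S^c}\big).
\]
\end{lem}

\begin{proof}
Take a point where only $S$, $S^c$ and $E$ have integral sums. Let $u$ and $v$ be the deviations of $a(S)$ and $a(S^c)$ from their values there. The three walls are $u=0$, $v=0$ and $u+v=0$. We can pass from the region $u,v<0$ to the region $u,v>0$ by crossing $u=0$ first or by crossing $v=0$ first. The total change of $\tau_M$ is the same in both cases, so
\[
s_{M|S}\,\tau^-_{M/S}+s_M^++s_{M|S^c}\,\tau^+_{M/S^c}
=s_{M|S^c}\,\tau^-_{M/S^c}+s_M^-+s_{M|S}\,\tau^+_{M/S}.
\]
The superscript records the sign of $v$ for $\tau_{M/S}$, and the sign of $u$ for the other two functions. Since $\tau_N^+-\tau_N^-=2s_N$, the lemma follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main} (2)}

For $a\in\R^E$ with $\sum|a_e|<1$, consider the form on $A(M)$ and the form on its dual given by
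\[
Q_a=\sum_{\mathbf F}\frac{\mathrm{res}_{\mathbf F}\otimes\mathrm{res}_{\mathbf F}}{a(F_1)\cdots a(F_r)},\qquad
Q_a^\vee=\sum_{B}\Big(\prod_{e\in B}a_e\Big)\,\omega_B\otimes\omega_B .
\]
They are inverse to each other. This goes back to \cite{SV}, and we recall the argument. Put $\eta(F)=\sum_{e\in F}a_e\omega_e$. Then $Q^\vee_a$ sends $\mathrm{res}_{\mathbf F}$ to $\eta(F_1)\wedge\cdots\wedge\eta(F_r)$. Group the flags according to $F_{r-1}$ and use induction on $r$. With the usual boundary map $\partial$, this gives
\[
Q_a^\vee Q_a\,\omega_B=(-1)^{r-1}\,\partial\omega_B\wedge\eta(E)/a(E).
\]
The right-hand side equals $\omega_B$, as one sees by applying $\partial$ to $\omega_B\wedge\eta(E)=0$.

In this subsection let $\tau_M=\sig Q_a$, with $\tau_M=0$ if $M$ has a loop. Along a line transversal to the wall $a(S)=0$, the form $Q_a$ has at most a simple pole and its inverse is regular. It can therefore be diagonalized over the local ring, each entry being a unit or a unit divided by $a(S)$. Hence $J_S\tau_M$ is twice the signature of the residue of $Q_a$.

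For $S=E$ the residue is $I_a$, so $s_M=\sig I_a$. If $S$ is not a flat, the residue is zero. If $S$ is a proper flat, a flag through $S$ is a pair of flags for $M|S$ and $M/S$. The residue is then the pull-back of $I_{a|S}\otimes Q_{a|S^c}$ under the surjection $A(M)\to A(M|S)\otimes A(M/S)$. This map sends $\omega_B$ to $\pm\omega_{B\cap S}\otimes\omega_{B\setminus S}$ if $B\cap S$ spans $S$, and to zero otherwise. Thus (\ref{factor}) holds, and Lemma \ref{lem:three} gives (b) for $\varphi_M=s_M$ with $y=-1$.

For a coloop, $I_a=1$. For a disconnected matroid, $Q_a^\vee$ is the tensor product of the forms of the components. It is invertible at generic points of $a(E)=0$, so $s_M=0$. This is (a).

Finally, let $M$ be connected with $m\geq2$. We have the deletion--restriction sequence
\[
0\to A(M\backslash e)\to A(M)\to A(M/e)\to0,
\]
whose last term is zero if $M/e$ has a loop. At $a_e=0$, the tensor $Q_a^\vee$ is that of $M\backslash e$. Its derivative in $a_e$ maps to the tensor of $M/e$. Hence $\tau_M=\tau_{M\backslash e}+\tau_{M/e}$ for small $a_e>0$. The function $\tau_M$ does not jump along the wall of $E\setminus\{e\}$, which is not a flat. Comparing the two sides of $a(E)=0$ therefore gives (c), and Proposition \ref{prop:char} applies. \qed

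\subsection{The proof of Theorem \ref{thm:main} (3)}

Now let $\tau_M$ be given by (\ref{tau}), again with $\tau_M=0$ if $M$ has a loop. Definition (\ref{tau}) applies to any real vector space with an involution $\iota$ and a complex valued symmetric form $K$ satisfying $K(\iota v,w)=\overline{K(v,w)}$. It is additive under orthogonal sums and multiplicative under tensor products.

We first prove (\ref{factor}). If $S$ is not a flat, both sides vanish by (\ref{det}). Let $S$ be a proper flat. Let $P$ be spanned by the topes that become covectors when their entries in $S$ are replaced by zero. These topes correspond bijectively to pairs of topes of $M|S$ and $M/S$, so
\[
K_a|_P=K_{a|S}\otimes K_{a|S^c}.
\]
For an arbitrary tope $T$, the restriction of $K_a(T,\cdot)$ to $P$ is $K_{a|S}(T|_S,\cdot)\otimes\lambda_T$, where the functional $\lambda_T$ depends analytically on $a|_{S^c}$. The orthogonal projection of $T$ to $P$ is therefore
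\[
T|_S\otimes K_{a|S^c}^{-1}\lambda_T .
\]
This projection is real and commutes with the involution, because $P$ is stable under the involution. It extends analytically across a general point of the wall of $S$, where $K_{a|S^c}$ is invertible. Near such a point we thus have an analytic splitting
\begin{equation}\label{split}
K_a\simeq(K_{a|S}\otimes K_{a|S^c})\oplus K_a' .
\end{equation}
By (\ref{det}), the determinants of $K_a$ and of the first summand vanish to the same order $\beta(M|S)\,t(M/S)$ along the wall. So $K'_a$ is non-degenerate there, and (\ref{factor}) follows.

Put $\varphi_M=\ii^{-a(E)-r}s_M$. Both $a(E)$ and the rank are additive over the pair $M|S$, $M/S$, so Lemma \ref{lem:three} gives (b) with $R=\Z[\ii]$ and $y=-1$. For a coloop,
\[
\tau_M=\sgn\cos\frac{\pi a}{2}+\ii\,\sgn\sin\frac{\pi a}{2}.
\]
This jumps by $2\ii^{k+1}$ at $a=k$, whence $\varphi_M=1$. For a disconnected matroid, $\beta(M)=0$, and (\ref{det}) gives $s_M=0$. This is (a).

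Let $M$ be connected with $m\geq2$. At $a_e=0$, the form $K_a$ is the pull-back of the form of $M\backslash e$ under the surjective restriction map on topes. Hence $\tau_M=\tau_{M\backslash e}$ there. If $\{e\}$ is a flat, (\ref{split}) shows that
\[
\tau_M=\tau_{M\backslash e}+\ii\,\tau_{M/e}\qquad\text{for small }a_e>0,
\]
because the value for a coloop changes from $1$ at $a_e=0$ to $1+\ii$. If $\{e\}$ is not a flat, the same identity holds since $K_a$ is non-degenerate and $\tau_{M/e}=0$. Comparing the two sides of $a(E)=k$ as before, we get $\rho_e^0s_M=s_{M\backslash e}+\ii s_{M/e}$. The two minors have ranks $r$ and $r-1$, so this is (c). Proposition \ref{prop:char} gives $\varphi_M=\HH_{-1}\one_M$, which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
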